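\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{claim*}{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label={\upshape(\arabic*)},leftmargin=2pc}

\newcommand{\KP}{\mathsf{KP}}
\newcommand{\ck}{\mathrm{ck}}
\newcommand{\now}{\mathsf{now}}
\newcommand{\ok}{\mathsf{ok}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{The ordinals that are decision times of infinite computations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
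Carl, Schlicht and Welch computed the suprema of the countable decision and semidecision times of infinite time Turing machines. We determine exactly which ordinals occur. An infinite countable ordinal $\alpha$ is the decision time of a set of reals if and only if it is an inadmissible limit ordinal and a new $\Sigma_1$-sentence becomes true between $L_\alpha$ and the next admissible level. We give similar characterisations for semidecision times of sets, and for decision, semidecision and cosemidecision times of singletons. We also answer a question of these authors about gaps: every gap in the decision times begins at an admissible ordinal, but this fails for semidecision times.
\end{abstract}

\maketitle

\section{Introduction}

An infinite time Turing machine (ittm) runs an ordinary Turing program through ordinal time \cite{HL}. It has input, work and output tapes of length $\omega$ with entries $0$ and $1$, one head, and finitely many numbered states. At a limit time, each cell and the state take the inferior limit of their earlier values, and the head returns to the leftmost position. This is the limit rule of Carl, Schlicht and Welch in \cite[Section 2.4]{CSW2}. Since exact running times depend on such details, we fix this rule. The rule of \cite{CSW} places the head differently, and Section \ref{other} says what carries over to it.

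As in \cite{HL}, a computation \emph{halts at time} $\alpha$ if the halting instruction is applied to the snapshot at time $\alpha$. It then \emph{accepts} if it leaves $1$ in the first output cell, and \emph{rejects} otherwise. A program is \emph{total} if it halts on all reals. A total program \emph{decides} the set of reals that it accepts, and any program \emph{semidecides} the set of reals on which it halts.

\begin{definition}[\cite{CSW}]
For a program, the supremum of all halting times on real inputs is called its \emph{decision time}. For a set $A$ of reals, minimising this ordinal over the programs that decide $A$, semidecide $A$, or semidecide the complement of $A$ gives the \emph{decision time}, \emph{semidecision time} or \emph{cosemidecision time} of $A$, respectively.
\end{definition}

Carl, Schlicht and Welch \cite{CSW} asked which countable ordinals occur in this way, both for arbitrary sets and for singletons, and they computed the suprema. Let $\sigma$ and $\tau$ be the suprema of the ordinals that are $\Sigma_1$- and $\Sigma_2$-definable, respectively, over $L_{\omega_1}$. The supremum is $\tau$ for semidecision times of sets. It is $\sigma$ for decision times of sets and for all three kinds of times of singletons. In \cite{CSW2}, they obtained $\tau$ as the supremum for several kinds of definable ranks as well.

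Less is known about individual values. Classes of sets with a fixed time bound were studied by Deolalikar, Hamkins and Schindler \cite{DHS}. Welch's bounding lemma \cite{W08} shows that countable admissible ordinals are not decision times of sets, and long gaps exist by \cite[Theorem 3.7]{CSW}.

We shall determine all infinite countable values. (Only clopen sets have finite times.) Admissible ordinals are always greater than $\omega$, and $\alpha^\oplus$ is the least admissible ordinal greater than $\alpha$.

\begin{definition}
Let $\Gamma$ be $\Sigma_1$ or $\Pi_1$. A \emph{$\Gamma$ property} of countable ordinals $\alpha$ is one of the form $L_{\alpha^\oplus}\models\varphi(\alpha)$, where $\varphi$ is a $\Gamma$-formula without parameters. An ordinal is \emph{$\Gamma$-first} if it is the least one with some $\Gamma$ property. It is \emph{$\Gamma$-last} if it is the largest countable one with some $\Gamma$ property.
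\end{definition}

By Lemma \ref{first}, $\alpha$ is $\Sigma_1$-first just in case some $\Sigma_1$-sentence holds in $L_{\alpha^\oplus}$ and fails in $L_\alpha$. Here are the main results.

\begin{theorem*}(see Theorems \ref{dec} and \ref{semi})
An infinite countable ordinal is
\begin{enumerate}
\item the decision time of a set if and only if it is an inadmissible $\Sigma_1$-first limit ordinal;
\item the semidecision time of a set if and only if it is a $\Pi_1$-last limit ordinal.
\end{enumerate}
\end{theorem*}

\begin{theorem*}(see Theorems \ref{rec}, \ref{semirec} and \ref{cosemirec})
A countable ordinal is
\begin{enumerate}
\item the semidecision time of a singleton if and only if it is a limit ordinal that is both $\Sigma_1$-first and $\Pi_1$-first;
\item the cosemidecision time of a singleton if and only if it is an inadmissible $\Sigma_1$-first limit ordinal;
\item the decision time of a singleton if and only if it satisfies both of these conditions.
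\end{enumerate}
\end{theorem*}

Taking suprema gives back $\sigma$ and $\tau$ (Remark \ref{suprema}). We also determine the decision times of programs, where successor ordinals occur.

Welch \cite[Theorem 50]{W09} proved that every gap in the clockable ordinals begins at an admissible ordinal. Whether this holds for decision and semidecision times is \cite[Question 6.3]{CSW}. The two cases have opposite answers. Let $(\zeta,\Sigma)$ be the lexicographically least pair with $\zeta<\Sigma$ and $L_\zeta\prec_{\Sigma_2}L_\Sigma$.

\begin{theorem*}(see Theorems \ref{decgap}, \ref{firstgap} and \ref{badgap})
Every gap in the decision times of total programs begins at an admissible ordinal. For arbitrary programs, the first gap is $[\zeta,\Sigma)$, and some later gap begins at an inadmissible ordinal.
\end{theorem*}

The main idea is to let the input supply a clock, in the form of an $\omega$-model of set theory. Models of $\KP$ appear as certificates already in \cite{DHS}. Here the theory is chosen so that the illfoundedness of a false clock is discovered within the time allowed. Lower bounds come from diagonalisation for sets, and from Cohen forcing for singletons.

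\section{Preliminaries}

We use the Barwise completeness and compactness theorems \cite[III.5]{Bar}. We also use the truncation lemma \cite[II.8]{Bar}: the wellfounded part of an $\omega$-model of $\KP$ is an admissible set. Here $\KP$ includes infinity, and wellfounded parts are identified with transitive sets.

Recall from \cite{W00,W09} that the supremum $\lambda$ of the halting times on input $0$ is admissible and not attained, that $\lambda<\zeta$ and $L_\lambda\prec_{\Sigma_1}L_\zeta$, and that $\zeta$ and $\Sigma$ are limits of admissibles. Every halting computation on input $y$ halts before the relativised ordinal $\Sigma^y$. Let $\langle p_e\mid e\in\omega\rangle$ be an effective list of all programs.

\subsection{First and last ordinals}

Given a $\Sigma_1$-formula $\varphi$, let $\varphi^*(a)$ be the $\Sigma_1$-formula stating that there is $b>a$ such that $L_b\models\varphi(a)$ and no ordinal in $(a,b]$ is admissible. In every admissible $L_\kappa$ with $\kappa>\alpha$, the formula $\varphi^*(\alpha)$ expresses that $L_{\alpha^\oplus}\models\varphi(\alpha)$. Hence $\Sigma_1$ properties, and dually $\Pi_1$ properties, are closed under conjunction, disjunction, bounded quantification and substitution of ordinal sums. First-order properties of $L_\alpha$ are both $\Sigma_1$ and $\Pi_1$ properties of $\alpha$.

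For admissible $\kappa$, the elements that are $\Sigma_1$-definable in $L_\kappa$ without parameters form a $\Sigma_1$-elementary substructure. The collapsing map fixes each of them, since $\Sigma_1$-formulas persist upwards. So this substructure is a level $L_{h(\kappa)}$. Moreover, $h(\kappa)$ is admissible: if $h(\kappa)<\kappa$, then $L_{h(\kappa)}$ itself bounds the witnesses for any instance of collection, and the existence of a bound reflects.

\begin{lemma}\label{first}
The following are equivalent for a countable ordinal $\alpha$.
\begin{enumerate}
\item $\alpha$ is $\Sigma_1$-first.
\item Some $\Sigma_1$-sentence holds in $L_{\alpha^\oplus}$ and fails in $L_\alpha$.
\item Every element of $L_{\alpha^\oplus}$ is $\Sigma_1$-definable in $L_{\alpha^\oplus}$ without parameters.
\end{enumerate}
In particular, whether $\alpha$ is $\Sigma_1$-first depends only on $\alpha^\oplus$.
\end{lemma}

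\begin{proof}
If $\varphi$ witnesses (1), then the sentence ``some ordinal satisfies $\varphi^*$'' witnesses (2). If (2) holds, then $h(\alpha^\oplus)>\alpha$. Since $h(\alpha^\oplus)$ is admissible, it equals $\alpha^\oplus$, which is (3). Finally, a $\Sigma_1$-definition of $\alpha$ in $L_{\alpha^\oplus}$ witnesses (1) by upwards persistence.
\end{proof}

\begin{lemma}\label{closure}\
\begin{enumerate}
\item Every $\Sigma_1$-first ordinal is $\Pi_1$-last.
\item For $n<\omega$, $\alpha+n$ is $\Pi_1$-last if and only if $\alpha$ is. In this case $\alpha+\omega$ is $\Pi_1$-last too.
\item If $\beta$ is both $\Sigma_1$-first and $\Pi_1$-first, then so is every $\alpha\in[\beta,\beta^\oplus)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The least ordinal with property $P$ is the last $v$ such that no $u<v$ has $P$.

(2) If $\alpha+n$ is last with $P$, then $\alpha$ is the last $v$ with $P(v+n)$. If $\alpha$ is last with $P$ and $\xi\leq\omega$, then $\alpha+\xi$ is the last ordinal of the form $u+\xi$ with $P(u)$.

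(3) By Lemma \ref{first}, $\alpha$ is $\Sigma_1$-first and has a $\Sigma_1$-definition $\theta$ in $L_{\beta^\oplus}$. Let $\beta$ be least with the $\Pi_1$ property $P$. Consider the following $\Pi_1$ property of $v$: some $b\leq v$ has $P$, and $L_{v^\oplus}\models\forall u\,(\theta(u)\rightarrow u=v)$. It holds of $\alpha$. If it holds of $v\leq\alpha$, then $v\geq\beta$, so $v^\oplus=\beta^\oplus$ and $v=\alpha$.
\end{proof}

\begin{lemma}\label{barwise}
For each program $p$, the following are $\Sigma_1$ properties of $\alpha$.
\begin{enumerate}
\item $p$ halts by time $\alpha$ on every input.
\item $p$ halts by time $\alpha$ on every input, with at most one exception.
\item $p$ halts by time $\alpha$ on no input.
\end{enumerate}
The same is true with ``accepts'' in place of ``halts''.
\end{lemma}

\begin{proof}
Let $T_\alpha\in L_{\alpha^\oplus}$ be the conjunction of $\KP$ and the sentences
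\[\textstyle\forall v\,(v\in\dot\xi\leftrightarrow\bigvee_{\eta<\xi}v=\dot\eta)\qquad(\xi\leq\alpha+\omega).\]
A model of $T_\alpha$ is an $\omega$-model that computes $p(y)$ correctly up to time $\alpha$ for each of its reals $y$. Moreover, $H_{\omega_1}$ is a model containing all reals. So each of the statements is true if and only if its formalisation with $\dot\alpha$ is a consequence of $T_\alpha$. By Barwise completeness, this is $\Sigma_1$ over $L_{\alpha^\oplus}$, uniformly in $\alpha$.
\end{proof}

\subsection{Processes}

To keep exact track of time, we describe algorithms in rounds of $\omega$ steps.

\begin{definition}
A \emph{process} is an ordinary oracle Turing machine that enumerates pairs of natural numbers. Its run on an input $x$ is defined as follows. Let $z_0=\emptyset$, let $W_\delta$ be the set enumerated with oracle $x\oplus z_\delta$, and put
\begin{align*}
z_{\delta+1}&=\{n\mid (n,k)\in W_\delta\text{ for infinitely many }k\},\\
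z_\delta&=\{n\mid \exists k\,(n,k)\in W_\eta\text{ for unboundedly many }\eta<\delta\}\quad\text{for limits }\delta.
\end{align*}
We call the numbers $n$ \emph{signals}. Each pair $(n,k)\in W_\delta$ \emph{sends} $n$ once in \emph{round} $\delta$.
\end{definition}

We shall use the following observations freely.
\begin{itemize}[leftmargin=2pc]
\item A computable family of processes can be run in parallel on disjoint sets of signals, and they can read each other's signals.
\item A signal sent infinitely often in each round is in $z_\delta$ if and only if $\delta>0$. A signal $\mathsf{lim}$ sent once in each round is in $z_\delta$ if and only if $\delta$ is a limit.
\item A set that is $\Pi^0_2$ in $x\oplus z_\delta$, by a definition independent of $\delta$, can be made a column of $z_{\delta+1}$.
\item Any $\Sigma^0_1$ event can be \emph{stored}. Send $n$ infinitely often in round $\delta$ if the event occurs or $n\in z_\delta$, and do not send it otherwise. Then $n\in z_\delta$ if and only if the event occurred in an earlier round.
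\end{itemize}

\begin{lemma}\label{simulation}\
\begin{enumerate}
\item There is a process $U$ such that $x\oplus z_\delta$ computes whether $p_e(x)$ has accepted or rejected before time $\omega\cdot\delta$ and, if it has not, its snapshot at time $\omega\cdot\delta$. The reduction is uniform in $e$ and independent of $x$ and $\delta$.
\item Suppose we are given a process, a finite set $I$ of signals and a partial function $f$ from $\mathcal P(I)$ to $\{\text{accept},\text{reject},\text{diverge}\}$. Then some program behaves as follows on each input. If $\delta>0$ is least such that $f(z_\delta\cap I)$ is defined, it takes this action at time exactly $\omega\cdot\delta$. If there is no such $\delta$, it diverges.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In round $\delta$, simulate the next $\omega$ steps of each $p_e(x)$. For each cell, send a signal once for every step at which it contains $0$. For each state, send a signal once for every step spent in it. Store acceptance and rejection. The next snapshot is then determined by the limit rule.

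(2) Split the work tape into finitely many tracks. On a signal track, we arrange that cell $n$ contains $0$ at time $\omega\cdot\delta>0$ if and only if $n\in z_\delta$. Round $\delta$ is carried out in $\omega$ finite stages. In stage $j$, copy cell $j$ of the signal track to scratch space and set it to $1$; in round $0$, record instead that $j\notin z_0$. Then run the enumeration for $j$ steps, as far as the copied part of the oracle permits. For each pair $(n,k)$ with $n\leq j$ that has appeared and not yet been treated, \emph{flash} cell $n$: set it to $0$ and back to $1$. End the stage by returning the head to the leftmost position. Scratch space is initialised as it is needed in each round, so its contents at limits do not matter.

After stage $n$ of a round, cell $n$ is $0$ only when it is flashed. This gives the correct value at the end of the round. The cell is $0$ at some time in a round $\eta>0$ if and only if $n$ is sent in that round or $n\in z_\eta$. If $n\in z_\eta$ for unboundedly many $\eta$ below a limit, then $n$ is also sent in unboundedly many rounds. So the value is correct for limit $\delta$ as well.

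It remains to make $z_\delta\cap I$ available without delay. Introduce a state $q_S$ for each $S\subseteq I$. Give these states the lowest numbers, with $q_S<q_T$ whenever $T\subsetneq S$. For each $S$, keep a bit for each $n\in S$, and set it to $1$ when $n$ is flashed. In each stage, if all bits for $S$ are $1$, pass through $q_S$ and reset them to $0$. Then $q_S$ is visited cofinally below a limit time if and only if each $n\in S$ is flashed cofinally below it. Hence the state at time $\omega\cdot\delta$ is $q_{z_\delta\cap I}$.

Keep $0$ in the leftmost work cell, and make all visits to $q_S$ at successor times on a work cell containing $1$. The instruction for $q_S$ on reading $0$ is then used only at limit times. Let it take the action $f(S)$ if this is defined, and start the next round otherwise.
\end{proof}

\begin{lemma}\label{speedup}
The infinite decision and semidecision times of sets are limit ordinals.
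\end{lemma}

\begin{proof}
Suppose that $p$ has decision time $\mu+n$, where $\mu$ is a limit. In the process $U$, let $I$ consist of the signals for the states of $p$, for the first $n+1$ cells of its tapes, and for its acceptance and rejection. For $\delta>0$, the set $z_\delta\cap I$ determines whether $p$ halts by time $\omega\cdot\delta+n$, and with which answer. By Lemma \ref{simulation}, some program halts on the same inputs as $p$, with the same answers, by time $\mu$.
\end{proof}

\subsection{Clocks}

Fix three distinct natural numbers $\bot$, $\star$ and $\top$. A \emph{clock} is a real $c$ that codes a linear order $<_c$ on a subset of $\omega$, possibly together with other data. We require that $\bot$ is least, $\top$ is greatest and $\star$ lies between them. Let $o(c)$ be the order type of the wellfounded part, and let $c_\delta$ be the element of rank $\delta<o(c)$. The clock \emph{rings at} $\delta$ if $c_\delta=\star$.

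\begin{lemma}\label{count}
Let $C$ be a $\Pi^0_2$ set of clocks. There are a process with signals $\now(a)$ for $a\in\omega$, and a condition on finitely many signals called \emph{failure}, such that for every input $c$:
\begin{enumerate}
\item If $c\notin C$, then $z_1$ shows failure.
\item If $c\in C$, then the least $\delta>0$ such that $z_\delta$ shows failure is $o(c)+1$.
\item If $c\in C$ and $\delta>0$, then $\now(a)\in z_\delta$ if and only if $\delta<o(c)$ and $a=c_\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
In round $\delta$, search for $b$ with $\now(b)\in z_\delta$; in round $0$ take $b=\bot$. If $b$ is found, enumerate $(\now(a),k)$ whenever $b<_ca$ and none of the numbers $0,\dots,b+k$ lies strictly between $b$ and $a$ in $<_c$.

We prove (3) by induction. The signal $\now(a)$ is sent infinitely often if and only if $a$ is the immediate successor of $b$. This settles the successor case. Let $\delta\leq o(c)$ be a limit. If $a=c_\eta$ with $\eta<\delta$, then $\now(a)$ is not sent from round $\eta$ on. If some $d<_ca$ is above all $c_\eta$ for $\eta<\delta$, then $\now(a)$ is sent in a round $\eta<\delta$ only if the number $c_\eta$ is smaller than the number $d$. This happens in finitely many rounds. Finally, suppose that $a=c_\delta$ and $\theta<\delta$. Choose $\eta\in[\theta,\delta)$ such that the number $c_\eta$ is least. Then $(\now(a),0)\in W_\eta$, so $\now(a)$ is sent in unboundedly many rounds. From round $o(c)$ on, no signal $\now(a)$ is sent.

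Send a signal $\mathsf{good}$ infinitely often in each round if and only if $c\in C$. Send $\mathsf{none}$ infinitely often in round $\delta$ if and only if $\delta>0$ and $z_\delta$ contains no $\now(a)$. Failure means that $\mathsf{good}$ is absent, or that $\mathsf{none}$ is present and $\mathsf{lim}$ is absent.
\end{proof}

The next lemma supplies the clocks for all our constructions. The argument for its last part is related to proofs of Aanderaa's theorem on reflecting ordinals by illfounded models; see \cite{Ag}.

\begin{lemma}\label{clocks}
Let $\mu=\omega\cdot\gamma$ be a countable limit ordinal.
\begin{enumerate}
\item If $\mu$ is $\Pi_1$-last, there is a $\Pi^0_2$ set $C$ of clocks such that $\gamma$ is the largest ordinal at which a member of $C$ rings.
\item If $\mu$ is $\Sigma_1$-first, there are a $\Pi^0_2$ set $C$ of clocks and a wellordered $c^*\in C$ that rings at $\gamma$, such that every other $c\in C$ is illfounded, with $o(c)$ admissible and $o(c)\leq\mu$.
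\item If $\mu$ is both $\Sigma_1$-first and $\Pi_1$-first, we can arrange in (2) that no member of $C$ other than $c^*$ rings.
\end{enumerate}
If $\mu$ is inadmissible, then in (2) and (3) we have $o(c)+1\leq\gamma$ for all $c\in C\setminus\{c^*\}$.
\end{lemma}

\begin{proof}
Consider a countable $\omega$-model $N$, presented with its satisfaction relation, and a limit ordinal $v$ of $N$. Order $0$ and the limit ordinals of $N$ as in $N$, add a top element, and let $v$ play the role of $\star$. Together with the presentation of $N$, this is a clock. It rings at $\delta$ if and only if $v$ is standard and equals $\omega\cdot\delta$. Being a presentation of an $\omega$-model of a given c.e.\ theory, with its satisfaction relation, is a $\Pi^0_2$ condition.

(1) Let the $\Pi_1$-formula $\psi$ witness that $\mu$ is $\Pi_1$-last. Let $C$ consist of the clocks of all $(N,v)$ with $N\models\KP+\psi(v)$. The clock of $(L_{\mu^\oplus},\mu)$ rings at $\gamma$. If $v$ is standard, then $L_{v^\oplus}$ is contained in the wellfounded part of $N$ by the truncation lemma. Hence $L_{v^\oplus}\models\psi(v)$, and so $v\leq\mu$.

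(2) Let $T^-$ be the c.e.\ set of sentences that, provably in $\KP$, hold in $L_b$ for all limits $b>\omega$. It includes the foundation scheme, $V=L$ and the recursion equations for the $L$-hierarchy. Thus an $\omega$-model $N$ of $T^-$ computes $L_\xi$ correctly for standard $\xi$, and it is a level of $L$ if its ordinals are wellfounded.

If its ordinals are illfounded, then their wellfounded part $\kappa$ is admissible. Indeed, $\kappa$ is a limit above $\omega$. Suppose that $L_\kappa\models\forall u\in a\,\exists w\,\chi$, where $\chi$ is $\Delta_0$. Then $N\models\forall u\in a\,\exists w\in L_d\,\chi$ for every nonstandard $d$. There is a least such $d$ in $N$, and it must be standard.

By Lemma \ref{first}, some $\Sigma_1$-formula $\theta$ defines $\mu$ in $L_{\mu^\oplus}$. Let $b>\omega$ be the least limit with $L_b\models\exists v\,\theta(v)$. Then $b<\mu^\oplus$. Let $T$ extend $T^-$ by the following statements, which hold in $L_b$:
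\begin{itemize}[leftmargin=2pc]
\item $\theta$ has a unique solution $v$, and $v$ is a limit ordinal;
\item there is no limit $d>\omega$ with $L_d\models\exists v\,\theta(v)$.
\end{itemize}
The order $<_L$ provides definable Skolem functions. So each complete consistent $t\supseteq T$ has a unique pointwise definable model $N_t$, with a canonical presentation computable from $t$. Let $C$ consist of the clocks of the canonical presentations of those $(N_t,v)$ that are $\omega$-models. This set is $\Pi^0_2$, since $t$ can be read off the clock. Let $c^*$ be the clock for the theory of $L_b$.

The only wellfounded model of $T$ is $L_b$. Hence $c^*$ rings at $\gamma$, and every other $c\in C$ comes from a model $N_t$ with illfounded ordinals. Their wellfounded part $\kappa$ is admissible, so $o(c)=\kappa$. We have $\kappa\leq b$, since otherwise $L_b\in N_t$ would contradict $T$. As $b<\mu^\oplus$, it follows that $\kappa\leq\mu$.

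(3) Let the $\Pi_1$-formula $\psi$ witness that $\mu$ is $\Pi_1$-first. Add $\psi(v)$ to $T$; it holds in $L_b$ by downwards persistence. Suppose that $v$ is standard in an illfounded $N_t$. With $\kappa$ as above, $v<\kappa\leq\mu$ and $v^\oplus\leq\kappa$. So $\psi(v)$ persists down to $L_{v^\oplus}$, contradicting the minimality of $\mu$.

For the last claim, $\omega\cdot\kappa=\kappa<\mu=\omega\cdot\gamma$ implies $\kappa<\gamma$.
\end{proof}

\section{Decision times}

\subsection{The countable decision times}

We begin with a form of Welch's bounding lemma \cite{W08}. We include a proof, since we also need it for pairs of inputs. Its last step is the argument of \cite[Theorem 8.8]{HL}.

\begin{lemma}\label{bounding}
Let $\kappa$ be countable and admissible, and let $k\in\{1,2\}$. Suppose that for each $\beta<\kappa$ there are $k$ distinct inputs on which $p$ has not halted by time $\beta$. Then there are $k$ distinct inputs on which $p$ does not halt before $\kappa+\omega$.
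\end{lemma}

\begin{proof}
Let $X$ be the set of $k$-tuples of distinct reals on which $p$ does not halt before $\kappa$. Consider the sentences $T_\beta$ for $\beta<\kappa$ from Lemma \ref{barwise}, together with the statements that $k$ new constants denote distinct reals on which $p$ has not halted by time $\dot\beta$. Barwise compactness gives a model, so $X\neq\emptyset$.

By Sacks' theorem \cite{Sa76}, there is a real $r$ with $\omega_1^r=\kappa$. The set $X$ is $\Sigma^1_1(r)$: its definition says that each $r$-computable linear order either is illfounded or carries nonhalting runs of $p$ on the given reals. By Gandy's basis theorem \cite[III.1]{Sa90}, some $\vec y\in X$ satisfies $\omega_1^{r\oplus\vec y}=\kappa$. Thus $L_\kappa[r\oplus\vec y]$ is admissible.

Suppose that $p(y_i)$ halts at time $\kappa+n$. This depends only on the values at time $\kappa$ of the state and of the first $n+1$ cells of each tape. Choose $\beta_0<\kappa$ after which none of these finitely many quantities drops below its value at $\kappa$. Let $\beta_{j+1}>\beta_j$ be least such that each of them takes that value somewhere in $[\beta_j,\beta_{j+1})$. By admissibility, $\beta=\sup_j\beta_j<\kappa$. The quantities have the same values at $\beta$ as at $\kappa$, and the head is leftmost at both times. So $p(y_i)$ halts at time $\beta+n$, a contradiction.
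\end{proof}

\begin{theorem}\label{dec}
Let $\mu$ be a countable limit ordinal and $n<\omega$. The following are equivalent.
\begin{enumerate}
\item $\mu$ is $\Sigma_1$-first and inadmissible.
\item $\mu$ is the decision time of a set.
\item $\mu+n$ is the decision time of a total program.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that a total program has decision time $\mu+m$ for some $m<\omega$. By Lemma \ref{barwise}(1), $\mu+m$ is $\Sigma_1$-first, and hence so is $\mu$. By Lemma \ref{bounding}, $\mu$ is inadmissible. Thus each of (2) and (3) implies (1).

Assume (1). Write $\mu=\omega\cdot\gamma$ and take $C$ and $c^*$ from Lemma \ref{clocks}(2). Let $\langle e,c\rangle$ denote the real $0^e{}^\frown1^\frown c$. Let $A$ be the set of $y=\langle e,c\rangle$ such that $c\in C$, $c$ rings at some $\delta$, and $p_e(y)$ does not accept before time $\omega\cdot\delta$.

To decide $A$, run the process of Lemma \ref{count} on $c$, counting an input of the wrong form as a failure. In parallel, run $U$ on $y$ and store the event that $p_e(y)$ accepts under a fixed signal. Reject on failure. Otherwise, when $\now(\star)$ is present, accept if that event has not been stored and reject if it has. By Lemma \ref{simulation}, this defines a program.

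For $c\notin C$, the program halts at time $\omega$. For $c=c^*$, it halts at time exactly $\mu$. For other $c\in C$, it halts by time $\omega\cdot(o(c)+1)\leq\mu$. So it decides $A$ with decision time $\mu$. Adding $n$ idle steps gives (3).

Suppose that $p_e$ decides $A$ with decision time below $\mu$, and let $y=\langle e,c^*\rangle$. Then $y\in A$ if and only if $p_e(y)$ does not accept before $\mu$, which holds if and only if $y\notin A$. This contradiction proves (2).
\end{proof}

\subsection{Recognisable reals}

A real $x$ is \emph{recognisable} if $\{x\}$ is decidable. The diagonal argument above needs many inputs. For singletons, we replace it by a real that is too generic to be isolated before time $\mu$, but can be checked by time $\mu$. The construction follows the usual one of generic reals below transfinite jumps (see \cite{Mac} and \cite[IV.3]{Sa90}). The point is to compute the forcing relation without losing a round.

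\begin{lemma}\label{generic}
Suppose that the clock $c$ rings at $\gamma$. There are a real $g$ and a process with a signal $\ok$ such that:
\begin{enumerate}
\item For every program $p$ and $\beta<\omega\cdot\gamma$, there is $h\neq g$ such that $p(c\oplus g)$ and $p(c\oplus h)$ either both accept by time $\beta$, both reject by time $\beta$, or both fail to halt by time $\beta$.
\item On input $c\oplus g$, we have $\ok\in z_\delta$ for all $\delta>0$.
\item On input $c\oplus h$ with $h\neq g$, we have $\ok\notin z_\delta$ for some $\delta$ with $0<\delta\leq\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $z_\delta(h)$ and $W_\delta(h)$ for the run of $U$ on $c\oplus h$. By recursion on $\delta$, we define when $s\in2^{<\omega}$ forces $n\in z_\delta$ or $n\notin z_\delta$, and we define sets $S_\delta(n,m)\subseteq2^{<\omega}$.

Every $s$ forces $n\notin z_0$, and none forces $n\in z_0$. Given forcing at $\delta$, put $s\in S_\delta(n,m)$ if $U$ enumerates some $(n,k)$ with $k\geq m$ by a finite computation of the following kind: the answers about $c$ are true, those about $h$ are given by $s$, and those about $z_\delta$ are forced by $s$. For $\delta>0$, let
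\[
\cO_\delta(n)=\begin{cases}
\{S_\eta(n,m)\mid m\in\omega\}&\text{if }\delta=\eta+1,\\
\{\bigcup_{\theta\leq\eta<\delta}S_\eta(n,0)\mid\theta<\delta\}&\text{if $\delta$ is a limit.}
\end{cases}
\]
Let $B_\delta$ be the set of $(s,n)$ such that $s$ has an extension in every $O\in\cO_\delta(n)$. Then $s$ forces $n\notin z_\delta$ if $(s,n)\notin B_\delta$, and $s$ forces $n\in z_\delta$ if $(t,n)\in B_\delta$ for all $t\supseteq s$.

Forcing and membership in $S_\delta(n,m)$ are preserved under extension, and no string forces both alternatives. For $O\in\cO_\delta(n)$, the set
\[
D(\delta,n,O)=\{s\mid s\text{ forces }n\notin z_\delta\}\cup\{s\in O\mid s\text{ forces }n\in z_\delta\}
\]
is dense. Call $h$ \emph{generic} if it has an initial segment in each of these sets with $0<\delta<\gamma$.

\begin{claim*}
If $h$ is generic and $\delta<\gamma$, then whichever of $n\in z_\delta(h)$ and $n\notin z_\delta(h)$ is true is forced by an initial segment of $h$.
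\end{claim*}

\begin{proof}
This is clear for $\delta=0$. By induction, for $\eta<\delta$, the real $h$ has an initial segment in $S_\eta(n,m)$ if and only if $(n,k)\in W_\eta(h)$ for some $k\geq m$. So $n\in z_\delta(h)$ if and only if $h$ meets every $O\in\cO_\delta(n)$. If an initial segment of $h$ forces $n\notin z_\delta$, then $h$ misses some $O$. Otherwise, by genericity, $h$ meets each $O$ in a string that forces $n\in z_\delta$.
\end{proof}

Any generic $g$ satisfies (1). For let $\beta=\omega\cdot\delta+k$. By Lemma \ref{simulation}(1), the outcome of $p(c\oplus g)$ by time $\beta$ is computed from finitely many bits of $c$, $g$ and $z_\delta(g)$. Some $s\subseteq g$ contains the relevant bits of $g$ and forces those of $z_\delta(g)$. Any generic $h\neq g$ extending $s$ is as required.

We next describe a process that reads only $c$, and write $w_\delta$ for its set of signals at $\delta$. It includes the signals $\now(a)$ of Lemma \ref{count}, so it knows $c_\delta$ in each round $\delta\leq\gamma$. Let $E_\delta$ be the set of $(s,n,m)$ such that $s$ has an extension in $S_\delta(n,m)$. We arrange, uniformly, that
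\begin{itemize}[leftmargin=2pc]
\item $w_{\eta+1}$ computes $S_\eta$ and $E_\eta$;
\item $w_\delta$ computes $B_\delta$ for limits $\delta$.
\end{itemize}
Suppose this holds at $\delta>0$. In both cases $B_\delta$ is $\Pi^0_1(w_\delta)$. Hence forcing $n\in z_\delta$ is $\Pi^0_1(w_\delta)$ and forcing $n\notin z_\delta$ is $\Sigma^0_1(w_\delta)$. This is trivially true for $\delta=0$ too. So $S_\delta$ and $E_\delta$ are $\Sigma^0_2(c\oplus w_\delta)$, and we make their complements columns of $w_{\delta+1}$. To obtain $B_\delta$ at limits, send a signal for $(s,n)$ once in round $\eta+1$ if $(s,n,0)\in E_\eta$, and at no other time.

In each round $\delta<\gamma$, also store the data just received, and whether $\delta$ is a limit, under the label $c_\delta$. Then for $0<\eta\leq\delta$, the members of $\cO_\eta(n)$ are c.e.\ in $c\oplus w_\delta$, and the sets $D(\eta,n,O)$ are computable from the Turing jump $(c\oplus w_\delta)'$. This is uniform in the triple $(c_\eta,n,j)$, where $j$ is the number $m$ or $c_\theta$ that specifies $O$.

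List all triples of numbers. If the $i$th triple specifies a set $D(\eta,n,O)$ with $0<\eta<\gamma$, call this set $D_i$ and call $\eta$ its \emph{level}. Otherwise let $D_i=2^{<\omega}$, with level $\eta$ if the first coordinate is $c_\eta$ for some $\eta<\gamma$, and with level $0$ if not. Let $s_0$ be empty and let $s_{i+1}$ be the first proper extension of $s_i$ in $D_i$, in a fixed enumeration of strings. Then $g=\bigcup_is_i$ is generic.

On input $c\oplus h$, send $\ok$ infinitely often in a round $\delta<\gamma$ if and only if
\[
\text{for every $i$ such that $D_0,\dots,D_i$ have levels at most $\delta$, we have $s_{i+1}\subseteq h$.}
\]
The condition on levels is decidable from $c$ and $c_\delta$. When it holds, $s_{i+1}$ is uniformly computable from $(c\oplus w_\delta)'$. So the displayed statement is uniformly $\Pi^0_2(c\oplus h\oplus w_\delta)$, as needed. From the round in which the clock rings onwards, send $\ok$ infinitely often. Now (2) is clear. If $h\neq g$, then $s_{i+1}\not\subseteq h$ for some $i$. The largest level $\delta$ of $D_0,\dots,D_i$ is below $\gamma$, and $\ok$ is absent at $\delta+1$. This proves (3).
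\end{proof}

Singletons satisfy a further restriction. The first conclusion of the next lemma is \cite[Lemma 3.2]{CSW}.

\begin{lemma}\label{unique}
Suppose that $x$ is the only input on which $p$ halts, or the only input that $p$ accepts. If $p(x)$ halts at time $\beta$, then $x\in L_{\beta^\oplus}$ and $\beta$ is both $\Sigma_1$-first and $\Pi_1$-first.
\end{lemma}

\begin{proof}
We treat halting; acceptance is the same. We have $x(n)=i$ if and only if $T_\beta$ implies that $y(n)=i$ for every $y$ on which $p$ halts by time $\dot\beta$. So $x$ is $\Delta_1$ over $L_{\beta^\oplus}$ and hence belongs to it. The $\Sigma_1$-sentence asserting that there is a halting computation of $p$ therefore holds in $L_{\beta^\oplus}$. It fails in $L_\beta$, so $\beta$ is $\Sigma_1$-first. Finally, $\beta$ is least such that $p$ halts on some input by time $\beta$. This is a $\Pi_1$ property by Lemma \ref{barwise}(3).
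\end{proof}

No singleton is clopen, so all times of singletons are limit ordinals by Lemma \ref{speedup}.

\begin{theorem}\label{rec}
A countable limit ordinal $\mu$ is the decision time of a singleton if and only if it is $\Sigma_1$-first, $\Pi_1$-first and inadmissible.
\end{theorem}

\begin{proof}
Suppose that $\mu=\omega\cdot\gamma$ has these properties. Take $C$ and $c^*$ from Lemma \ref{clocks}(3), and take $g$ from Lemma \ref{generic} for $c^*$. On input $c\oplus h$, run the processes of Lemmas \ref{count} and \ref{generic}. Reject on failure or if $\ok$ is absent. Otherwise, accept when $\now(\star)$ is present. This program halts by time $\mu$ on all inputs, and it accepts precisely $c^*\oplus g$. By Lemma \ref{generic}(1), no program with smaller decision time decides $\{c^*\oplus g\}$.

Conversely, suppose that $p$ decides $\{x\}$ with the least possible decision time $\mu$. By Theorem \ref{dec}, it remains to show that $\mu$ is $\Pi_1$-first. Let $p(x)$ halt at time $\beta\leq\mu$. By Lemmas \ref{unique} and \ref{closure}(3), it suffices to prove that $\mu<\beta^\oplus$.

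As in \cite[Theorems 3.3 and 4.10]{CSW}, we let $p$ race against a search for $x$. The theory machine of Friedman and Welch \cite{FW}, on input $y$, successively produces the $\Sigma_2$-theories of the levels $J_\eta[y]$ for $\eta<\Sigma^y$, the $\eta$th one by time $\omega^2\cdot(\eta+1)$. Let $\chi$ be the $\Sigma_1$-sentence asserting that there is an accepting computation of $p$ on a real different from $y$. By Lemma \ref{unique}, there is $\xi<\beta^\oplus$ such that $J_\xi$ contains $x$ and the computation $p(x)$. Then $\chi$ holds in $J_\xi[y]$ for all $y\neq x$, and it holds in no $J_\eta[x]$.

Run $p(y)$ in parallel with the theory machine. Adopt the answer of $p$ when it arrives, but reject if a theory containing $\chi$ is produced first. This decides $\{x\}$. For $y\neq x$, the search succeeds before time $\omega^2\cdot(\xi+2)$ if $\xi<\Sigma^y$, and $p(y)$ halts before time $\xi$ if $\Sigma^y\leq\xi$. So the decision time is below $\beta^\oplus$.
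\end{proof}

\subsection{Gaps in the decision times}

By Theorem \ref{dec} and Lemma \ref{first}, the countable decision times of total programs are closed under adding $1$ and adding $\omega$. An ordinal that begins a gap is therefore a limit of such times that is not itself one. The same ordinals begin gaps in the decision times of sets, if these gaps are taken within the limit ordinals.

\begin{theorem}\label{decgap}
Every ordinal that begins a gap in the decision times of total programs is admissible.
\end{theorem}

\begin{proof}
Let $\mu$ be a countable inadmissible limit of such times. If $\alpha<\mu$ is one of them, then some $\Sigma_1$-sentence holds in $L_{\mu^\oplus}$ and fails in $L_\alpha$, so $h(\mu^\oplus)>\alpha$. Thus $h(\mu^\oplus)\geq\mu$. Since $h(\mu^\oplus)$ is admissible and $\mu$ is not, $h(\mu^\oplus)=\mu^\oplus$. So $\mu$ is $\Sigma_1$-first, and it is a decision time by Theorem \ref{dec}.
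\end{proof}

\section{Semidecision times}

A semideciding program may diverge on a false clock. This allows more ordinals to occur, and it changes the structure of the gaps.

\subsection{The countable semidecision times}

\begin{theorem}\label{semi}
Let $\mu$ be a countable limit ordinal and $n<\omega$. The following are equivalent.
\begin{enumerate}
\item $\mu$ is $\Pi_1$-last.
\item $\mu$ is the semidecision time of a set.
\item $\mu+n$ is the decision time of a program.
\end{enumerate}
\end{theorem}

\begin{proof}
The proof of Lemma \ref{barwise} shows that ``$p$ halts at time exactly $v$ on some input'' is a $\Pi_1$ property of $v$. Hence so is ``$v$ is a halting time of $p$ or a limit of such times''. If the decision time of $p$ is infinite and countable, it is the last ordinal with this property. By Lemma \ref{closure}(2), each of (2) and (3) implies (1).

Assume (1). Write $\mu=\omega\cdot\gamma$ and take $C$ from Lemma \ref{clocks}(1). Let $A$ be the set of $y=\langle e,c\rangle$ such that $c\in C$, $c$ rings at some $\delta$, and $p_e(y)$ does not halt before time $\omega\cdot\delta$. Modify the program from Theorem \ref{dec} by storing the event that $p_e(y)$ halts, and by diverging instead of rejecting. It semidecides $A$ by time $\mu$. It halts at time $\mu$ on $\langle e,c\rangle$ if $c$ rings at $\gamma$ and $p_e$ never halts. Adding $n$ idle steps gives (3).

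If $p_e$ semidecided $A$ with decision time below $\mu$, then for $c\in C$ ringing at $\gamma$ we would have $\langle e,c\rangle\in A$ if and only if $\langle e,c\rangle\notin A$. This proves (2).
\end{proof}

The last paragraph of \cite{CSW} asks whether an undecidable set can have an admissible semidecision time. The next corollary applies to $\lambda$ by Theorem \ref{firstgap}, so the answer is yes.

\begin{corollary}
The countable semidecision times of undecidable sets are exactly the $\Pi_1$-last limit ordinals $\mu\geq\lambda$.
\end{corollary}

\begin{proof}
A program with decision time below $\lambda$ can be run against a longer halting computation on input $0$, so the set that it semidecides is decidable. Conversely, given $\mu\geq\lambda$, add to the set $A$ above all $\langle e,0\rangle$ such that $p_e(0)$ halts. The real $0$ is not a clock, so the resulting set is undecidable and the diagonal argument is unaffected. The new elements can be accepted before time $\lambda$.
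\end{proof}

\subsection{Semirecognisable and cosemirecognisable reals}

\begin{theorem}\label{semirec}
A countable limit ordinal $\mu$ is the semidecision time of a singleton if and only if it is $\Sigma_1$-first and $\Pi_1$-first.
\end{theorem}

\begin{proof}
Necessity is Lemma \ref{unique}. For sufficiency, use the program from the first paragraph of the proof of Theorem \ref{rec}, diverging instead of rejecting. It halts only on $c^*\oplus g$, at time $\mu$. Inadmissibility was needed there only to bound the rejection times. By Lemma \ref{generic}(1), the time $\mu$ is optimal.
\end{proof}

For cosemidecision times, $\mu$ need not be $\Pi_1$-first, because the program can go on testing its clock after it has rung.

\begin{theorem}\label{cosemirec}
A countable limit ordinal $\mu$ is the cosemidecision time of a singleton if and only if it is $\Sigma_1$-first and inadmissible.
\end{theorem}

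\begin{proof}
Suppose that $p$ halts precisely on the reals other than $x$, with decision time $\mu$. Then $\mu$ is least with the property in Lemma \ref{barwise}(2), so it is $\Sigma_1$-first. If it were admissible, Lemma \ref{bounding} would give two inputs on which $p$ does not halt before $\mu+\omega$. One of them differs from $x$, a contradiction.

Conversely, take $C$ and $c^*$ from Lemma \ref{clocks}(2), and take $g$ from Lemma \ref{generic} for $c^*$. On input $c\oplus h$, run the processes of Lemmas \ref{count} and \ref{generic}. Halt on failure or if $\ok$ is absent. Otherwise, diverge when $\now(\top)$ is present. If $c\neq c^*$, then $c\notin C$ or $c$ is illfounded, and the program halts by time $\mu$. If $c=c^*$ and $h\neq g$, it halts by time $\mu$ by Lemma \ref{generic}(3). On $c^*\oplus g$, it reaches $\top$ and diverges. By Lemma \ref{generic}(1), no program with smaller decision time halts on the same inputs.
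\end{proof}

\subsection{Gaps in the semidecision times}

By Theorem \ref{semi} and Lemma \ref{closure}(2), the countable decision times of arbitrary programs are exactly the $\Pi_1$-last ordinals. As before, the same ordinals begin gaps in the semidecision times of sets, taken within the limit ordinals.

\begin{theorem}\label{firstgap}
The first gap in the decision times of programs is $[\zeta,\Sigma)$.
\end{theorem}

\begin{proof}
Call a limit ordinal $\xi$ \emph{marked} if, for some first-order sentence $\chi$, it is the largest countable limit with $L_\xi\models\chi$. Marked ordinals are $\Pi_1$-last. Let $\alpha$ be the least unmarked limit; it is countable and greater than $\omega$. We show that $\alpha\geq\zeta$, so that all ordinals below $\zeta$ are $\Pi_1$-last.

Each limit $\xi<\alpha$ is defined by one formula in all $L_\beta$ with $\beta\geq\alpha$ a countable limit, namely as the largest limit whose level satisfies the sentence marking $\xi$. So every ordinal below $\alpha$ has such a uniform definition. The same then holds for every element of $L_\alpha$, by induction on the $L$-hierarchy.

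Enumerate the theory of $L_\alpha$ as $\chi_0,\chi_1,\dots$. Since $\alpha$ is unmarked, there is a least countable limit $\beta_n>\alpha$ with $L_{\beta_n}\models\chi_0\wedge\dots\wedge\chi_n$. The $\beta_n$ are nondecreasing; let $\delta$ be their supremum. By the uniform definitions, any formula with parameters that holds in $L_\alpha$ holds in all but finitely many $L_{\beta_n}$. If it is $\Pi_2$, it therefore holds in their union $L_\delta$. In particular, $\Pi_1$-formulas go up, and hence so do $\Sigma_2$-formulas. Thus $L_\alpha\prec_{\Sigma_2}L_\delta$, and $\alpha\geq\zeta$.

Now suppose that some $\beta\in[\zeta,\Sigma)$ is last with a $\Pi_1$ property $P$. Since $\Sigma$ is a limit of admissibles, $P$ is $\Delta_1$ over $L_\Sigma$. So $\exists a\,\forall v\geq a\,\neg P(v)$ is a true $\Sigma_2$-sentence of $L_\Sigma$. It has a witness $a<\zeta$ by elementarity, contradicting $P(\beta)$.

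Finally, $\Sigma$ is the least $\delta$ such that $L_\xi\prec_{\Sigma_2}L_\delta$ for some $\xi<\delta$, since a pair below $\Sigma$ would reflect to a pair below $\zeta$. So $\Sigma$ is $\Sigma_1$-first, and hence $\Pi_1$-last.
\end{proof}

\begin{theorem}\label{badgap}
Some gap in the countable decision times of programs begins at an inadmissible ordinal.
\end{theorem}

\begin{proof}
Let $T$ be $\mathsf{ZF}$ without power set, together with the statement that there is an uncountable ordinal. Let $\delta$ be least with $L_\delta\models T$, and put $\nu=\omega_1^{L_\delta}$. Both ordinals are countable. Let $P(v)$ state that every ordinal is countable in $L_v$ and that no $L_\xi$ with $\xi\leq v$ satisfies $T$. By condensation in $L_\delta$, $P(\nu)$ holds. No larger ordinal has $P$, since $\nu$ remains uncountable up to $L_\delta$. So $\nu$ is $\Pi_1$-last. So is $\nu+\nu$, as the last ordinal of the form $v+v$ with $P(v)$.

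Map each $\Pi_1$-formula $\varphi$ to the largest $\alpha<\nu+\nu$ with $L_{\alpha^\oplus}\models\varphi(\alpha)$, if there is one. This map belongs to $L_\delta$, because $\nu^\oplus<\delta$. Its range is countable in $L_\delta$ and contains all $\Pi_1$-last ordinals below $\nu+\nu$. Hence some ordinal in $(\nu,\nu+\nu)$ is not $\Pi_1$-last. The least one begins a gap. It is not closed under addition, so it is inadmissible.
\end{proof}

\begin{remark}
Decision times of sets and cosemidecision times of singletons have the same infinite countable values. There is no other coincidence among the five classes, as three examples show.

First, $\omega_1^{\ck}$ is the semidecision time of a singleton, but is not a decision time of a set. Second, $\lambda$ is $\Pi_1$-last by Theorem \ref{firstgap}, but is not $\Sigma_1$-first. Third, let $\rho$ be the least limit of admissibles that is not $\Pi_1$-first. For a limit of admissibles $v$, not being $\Pi_1$-first says that for each $\Pi_1$-formula $\varphi$, either $L_{v^\oplus}\models\neg\varphi(v)$, or $L_{u^\oplus}\models\varphi(u)$ for some $u<v$. This is a $\Sigma_1$ property, so $\rho$ is $\Sigma_1$-first. (Compare the fact that $\Sigma^1_1$-reflection is a $\Pi^1_1$ property \cite{Ag}.) If $\rho+\omega$ were least with a $\Pi_1$ property $P$, then $\rho$ would be the least $v$ with $P(v+\omega)$. So $\rho+\omega$ is the decision time of a set, but neither the decision nor the semidecision time of a singleton.
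\end{remark}

\begin{remark}\label{suprema}
The suprema in \cite{CSW} can be read off as follows. Since $L_\sigma\prec_{\Sigma_1}L_{\omega_1}$, every $\Sigma_1$-first ordinal is below $\sigma$. The least limit $\beta$ such that $L_\beta$ satisfies a given true $\Sigma_1$-sentence is $\Sigma_1$-first, $\Pi_1$-first and inadmissible, and these ordinals are cofinal in $\sigma$.

A $\Pi_1$-last ordinal and its successor are $\Pi_1$-definable over $L_{\omega_1}$, so they are below $\tau$. Conversely, suppose that a $\Pi_1$-formula $\psi$ defines $\nu$ over $L_{\omega_1}$; such $\nu$ are cofinal in $\tau$ by \cite[Lemma 4.1]{CSW}. Let $\delta>\nu$ be least such that $\nu$ is the least ordinal satisfying $\psi$ in $L_\delta$. Then $\delta$ is the last level at which the least solution of $\psi$ takes a new value, so it is $\Pi_1$-last.
\end{remark}

\section{Another limit rule}\label{other}

In \cite{CSW}, the head is placed at the inferior limit of its earlier positions. As usual, we take it to return to the leftmost position when this limit is infinite. The proofs of Lemmas \ref{speedup} and \ref{bounding} do not apply to this rule, but the following survives.

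\begin{proposition}
Under this rule:
\begin{enumerate}
\item The countable decision times of programs are unchanged. So are those of total programs, except that ordinals $\kappa+n$ with $\kappa$ admissible and $n<\omega$ may be added.
\item Theorems \ref{decgap}, \ref{firstgap} and \ref{badgap} remain true.
\item The five characterisations for sets and singletons remain true for all inadmissible multiples of $\omega^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
The programs from Lemma \ref{simulation}(2) return the head to the leftmost position in each stage, so they run identically under both rules. Lemmas \ref{barwise} and \ref{unique} use only the absoluteness of computations. This gives (1).

If a total program has a countable admissible decision time, this time is attained, by the compactness argument in Lemma \ref{bounding}. So the countable decision times of total programs are still closed under successors, and (2) follows from (1) and the proof of Theorem \ref{decgap}.

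For (3), a process can simulate a program under the new rule by using a signal for each head position and two rounds for every $\omega$ steps. The first round carries the snapshot forward on separate signals and tests whether any position was visited cofinally. The second performs the steps. If $\mu$ is a multiple of $\omega^2$, this turns a decision time below $\mu$ into a decision time below $\mu$. So the sets and singletons constructed above have the same times under both rules. The necessary conditions follow as before; the simulation also preserves the bound $\beta^\oplus$ in Theorem \ref{rec}.
\end{proof}

\section{Open problems}

For the limit rule fixed in the introduction, the classification is complete. We have not determined all values for other rules.

\begin{question}
Under the rule of Section \ref{other}, is every $\Sigma_1$-first limit ordinal, admissible or not, the decision time of a set?
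\end{question}

The machines of \cite{HL} have a single limit state, so the proof of Lemma \ref{speedup} does not work for them.

\begin{question}
For the machines of \cite{HL}, can the decision time of a singleton be a successor ordinal?
\end{question}

The proof of Theorem \ref{badgap} uses a level of $L$ with an uncountable ordinal, which lies far above $\Sigma$.

\begin{question}
What is the least inadmissible ordinal that begins a gap in the semidecision times?
\end{question}

\end{document}
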